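\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Sph}{\mathbb S}
\newcommand{\CalR}{\mathcal R}
\newcommand{\CalT}{\mathcal T}
\newcommand{\CalB}{\mathcal B}
\newcommand{\CalE}{\mathcal E}
\newcommand{\CalG}{\mathcal G}
\newcommand{\CalH}{\mathcal H}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\One}{\boldsymbol 1}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Inverse transport in a stratified slab]{Uniqueness and non-uniqueness for the scattering kernel of a stratified slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inverse problem of stationary radiative transfer in a plane-parallel medium, where the unknown scattering kernel depends on both the depth and the scattering angle. We prove that the transmission operator determines every bounded kernel, and we give a reconstruction formula. The reflection operator determines kernels that are measurable in depth and of Gevrey order $2$ in the angle. This order is sharp: we construct two different smooth nonnegative kernels, of every angular Gevrey order above $2$, whose reflection operators coincide.
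\end{abstract}

\maketitle

\section{Introduction}

Can one tell how a layered medium scatters at each depth by looking at the light that leaves it? For an atmosphere, an ocean or a coating under steady and horizontally uniform illumination, the standard model is the radiative transfer equation in a slab~\cite{Ch}. What can be measured is the angular distribution of the reflected and the transmitted light for each incident direction. The unknown is the scattering kernel, that is, the single-scattering albedo times the phase function, as a function of the optical depth.

In this paper we answer the uniqueness question for both measurements. Transmitted light always determines a bounded kernel. Reflected light determines it if the phase function is of Gevrey order $2$ in the scattering angle, which covers the Rayleigh and Henyey--Greenstein laws with rough depth profiles. Neither result needs weak scattering. In every larger Gevrey class, and hence in $C^\infty$, there are different media that reflect in exactly the same way.

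The problem goes back at least to Bellman, Kagiwada, Kalaba and Ueno~\cite{BKKU}, who identified two layers numerically from the reflected light. For homogeneous media there are exact inversion methods; see~\cite{Case,Mc79,Bal00} and the review~\cite{Mc92}. Kazakov~\cite{Kaz} studied exact inversion in an inhomogeneous layer, in the setting of phase functions with finitely many Legendre terms. To our knowledge, uniqueness for a general function of depth and angle was open even when reflection and transmission are both known, and no smooth counterexample was known for reflection. A regularity threshold has recently been found for Calder\'on-type problems~\cite{DEHKN}, where it lies at analyticity.

In several space dimensions the kernel is recovered by the singular decomposition of Choulli and Stefanov~\cite{CS}; see also~\cite{StU,Bal09}. That method needs sources and detectors localized in position. In a slab with time-resolved data, Li and Sun~\cite{LS} isolate one path with a concentrated source and a matching detector, and control the scattered remainder by integrating over directions. We use the same kind of splitting. Since neither position nor time is available here, we concentrate at grazing directions, and we add a correction to the source so that the scattered light decays as fast as the beam. These solutions are analogues of the exponential solutions of~\cite{Fa,SyU} and, for first-order systems,~\cite{BC}. For reflection we also use the Laplace transform argument behind the local Borg--Marchenko theorem~\cite{Si}. The counterexample draws on correction by fast oscillations~\cite{Nash}, layers accumulating at a plane~\cite{Pl}, and the resonant frequencies used in control theory~\cite{Liu}.

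Section~\ref{sec:setup} describes the model, and Section~\ref{sec:apriori} constructs the grazing beams. The two uniqueness theorems are proved in Section~\ref{sec:rec}, and the counterexample is built in Section~\ref{sec:non}.

\section{Mathematical setup}\label{sec:setup}

Let $\Sph$ be the unit sphere in $\mathbb R^3$, with coordinates and probability measure
\[
\theta=\theta(\mu,\varphi)=\big(\sqrt{1-\mu^2}\cos\varphi,\ \sqrt{1-\mu^2}\sin\varphi,\ \mu\big),\qquad \dd\theta=\frac{\dd\mu\dd\varphi}{4\pi}.
\]
Put $\Sph_\pm=\{\pm\mu>0\}$. The optical depth is $z\in(0,L)$, and directions in $\Sph_+$ point downward. A positive extinction coefficient depending on the geometric depth is absorbed into this choice of variable. The intensity $u(z,\theta)$ solves
\begin{equation}\label{eq:rte}
\begin{gathered}
\mu\partial_zu+u=Ku,\qquad (Ku)(z,\theta)=\int_\Sph k(z,\theta\cdot\theta')u(z,\theta')\dd\theta',\\
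u(0,\cdot)=f\ \text{ on }\Sph_+,\qquad u(L,\cdot)=0\ \text{ on }\Sph_-.
\end{gathered}
\end{equation}
The reflection and transmission operators are
\[
\CalR f=u(0,\cdot)|_{\Sph_-},\qquad \CalT f=u(L,\cdot)|_{\Sph_+},\qquad f\in L^1(\Sph_+).
\]
We expand the kernel in the Chebyshev polynomials $T_n(\cos\Theta)=\cos n\Theta$:
\[
k(z,t)=\sum_{n\ge0}c_n(z)T_n(t),\qquad -1\le t\le1.
\]
Two assumptions will be used.
\begin{itemize}
\item[(A1)] The kernel is measurable, $0\le k\le M$ for some $M\ge1$, and $\frac12\int_{-1}^1k(z,t)\dd t\le1$.
\item[(A2)] There are $C_0>0$ and $b\in(0,1]$ such that $|c_n(z)|\le C_0e^{-b\sqrt n}$ for all $n$ and a.e.\ $z$.
\end{itemize}
The last inequality in (A1) says that scattering creates no energy. Conservative media are allowed. Recall that $\Theta\mapsto k(z,\cos\Theta)$ has Gevrey order $\gamma$, uniformly in $z$, exactly when $|c_n(z)|\le Ce^{-cn^{1/\gamma}}$ for some $C,c>0$. Thus (A2) means Gevrey order $2$.

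Our results can be summarized as follows. The precise statements are Theorems~\ref{thm:T}, \ref{thm:R} and~\ref{thm:non}.

\begin{thm}[Main Theorem]
Under {\rm(A1)}, the operator $\CalT$ determines $L$ and $k$. Under {\rm(A1)--(A2)}, the operator $\CalR$ determines $k$. The second assertion is false if the Gevrey order $2$ in {\rm(A2)} is replaced by any larger order.
\end{thm}

\section{A priori estimates}\label{sec:apriori}

Write $s=1/\mu$, and let $\norm{\cdot}_1$ denote the norm of $L^1(\Sph)$, or the total variation of a measure. Functions on $\Sph_+$ are extended by zero. For real $\lambda$ define
\[
(G_\lambda F)(z,\theta)=
\begin{cases}
\displaystyle s\int_0^ze^{-s(z-y)}F(y,\theta)\dd y,& s\ge\lambda,\\[8pt]
\displaystyle -s\int_z^Le^{-s(z-y)}F(y,\theta)\dd y,& s<\lambda.
\end{cases}
\]
This is the solution of $\mu\partial_zw+w=F$ that vanishes at $z=0$ for $s\ge\lambda$ and at $z=L$ for $s<\lambda$. The physical Green operator is $G=G_0$. Its norm on $L^\infty$ is at most $1$.

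\begin{prop}\label{prop:green}
Assume {\rm(A1)}.

\noindent{\rm(a)} The norm of $KG$ on $L^\infty$ is at most $1-\frac12e^{-2ML}$. Hence~\eqref{eq:rte} has a unique solution in $L^\infty(0,L;L^1(\Sph))$, namely
\begin{equation}\label{eq:sol}
u=e^{-sz}f+GF,\qquad F=Ku=(1-KG)^{-1}K(e^{-sz}f),\qquad \norm F_\infty\le C\norm f_1.
\end{equation}

\noindent{\rm(b)} If $|\lambda|\ge2$ and $|F|\le e^{-\lambda z}$, then
\[
\norm{G_\lambda F(z)}_1\le\epsilon_\lambda e^{-\lambda z},\qquad \epsilon_\lambda=C_L\frac{\log|\lambda|}{|\lambda|}.
\]
\end{prop}

\begin{proof}
(a) We have $0\le G1\le1-e^{-L/|\mu|}$. The measure $k(z,\theta\cdot\theta')\dd\theta'$ has mass at most $1$, and gives mass at most $\frac12$ to $\{|\mu'|<1/(2M)\}$. This proves the bound, and~\eqref{eq:sol} follows by a Neumann series.

(b) The definition gives $|G_\lambda F|\le e^{-\lambda z}|s|\min(L,|s-\lambda|^{-1})$. Since $|\!\dd\mu|=\dd s/s^2$, it remains to bound
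\[
\int_{|s|>1}\min\big(L,|s-\lambda|^{-1}\big)\frac{\dd s}{|s|}.
\]
Where $|s-\lambda|<|\lambda|/2$ we use $|s|\ge|\lambda|/2$. Elsewhere we use $|s-\lambda|\ge(|\lambda|+|s|)/5$. Both parts are $O(\log|\lambda|/|\lambda|)$.
\end{proof}

Under (A2) the kernel is continuous in $t$, uniformly in $z$. Formula~\eqref{eq:sol} then also makes sense when $f$ is a Dirac mass at a point of $\Sph_+$, and $\CalR f$ is the uniform limit of the responses to $L^1$ approximations of $f$.

A beam with $\mu=1/\lambda$ decays like $e^{-\lambda z}$, while the light it scatters normally penetrates much deeper. The next proposition removes this light by changing the input in the steeper directions.

\begin{prop}\label{prop:beam}
Assume {\rm(A1)}, and let $\lambda\ge2$ satisfy $M\epsilon_\lambda\le\frac12$. Let $f_0$ be supported in $\{s\ge\lambda\}$, with $\norm{f_0}_1\le1$. There is exactly one input $f$ such that
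\begin{equation}\label{eq:input}
f=f_0\ \text{ on }\{0<\mu\le1/\lambda\},\qquad \CalT f=0\ \text{ on }\{\mu>1/\lambda\}.
\end{equation}
The corresponding solution is
\begin{equation}\label{eq:beam}
u=e^{-sz}f_0+r,\qquad r=G_\lambda Ku,\qquad \norm{r(z)}_1\le2M\epsilon_\lambda e^{-\lambda z}.
\end{equation}
In particular $\norm{u(z)}_1\le2e^{-\lambda z}$. Under {\rm(A2)}, $f_0$ may be a Dirac mass.
\end{prop}

\begin{proof}
The boundary conditions in~\eqref{eq:rte} and~\eqref{eq:input} together say that $u(0)=f_0$ for $s\ge\lambda$ and $u(L)=0$ for $s<\lambda$. The problem is therefore equivalent to $u=e^{-sz}f_0+G_\lambda F$, where the bounded function $F$ solves
\[
F=K(e^{-sz}f_0)+KG_\lambda F.
\]
In the norm $\sup e^{\lambda z}|F|$, the first term is at most $M$ and $KG_\lambda$ has norm at most $\frac12$. So $F$ exists, is unique, and satisfies $|F|\le2Me^{-\lambda z}$. Proposition~\ref{prop:green}(b) gives the bound for $r$.
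\end{proof}

\section{Reconstruction theory}\label{sec:rec}

\subsection{Strategy and results}
A particle that enters with $s=\lambda$, scatters once at depth $z$, and leaves through the bottom with $s=\lambda+p$ carries the weight $e^{-(\lambda+p)L}e^{pz}$. The dependence on $z$ is unchanged as $\lambda\to\infty$, while by~\eqref{eq:beam} multiple scattering disappears. Two grazing directions can make any angle, so no information about the phase function is lost in the limit.

To state the formula, let $I_\lambda=\{\theta:\lambda\le s\le\lambda+1/\lambda\}$. For an integer $m\ge0$, let $f_{\lambda,m}$ be the input defined by~\eqref{eq:input} with
\[
f_0=|I_\lambda|^{-1}\One_{I_\lambda}\cos m\varphi.
\]
For large $\lambda$ this input is determined by $\CalT$ alone.

\begin{thm}\label{thm:T}
Under {\rm(A1)}, the operator $\CalT$ determines $L$, and it determines $k$ almost everywhere. For all $p>0$ and $m\ge0$,
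\begin{equation}\label{eq:formula}
\int_0^Le^{pz}c_m(z)\dd z=\lim_{\lambda\to\infty}\frac{a_m}{|I_{\lambda+p}|}\int_{I_{\lambda+p}}\mu\,e^{L/\mu}\,(\CalT f_{\lambda,m})(\theta)\cos m\varphi\dd\theta,
\end{equation}
where $a_0=1$ and $a_m=4$ for $m\ge1$.
\end{thm}

For reflected particles the two attenuation rates add. Grazing measurements then see the Laplace transform of $k$ only at large arguments, where an error of relative size $\epsilon_\lambda$ hides every positive depth. Assumption (A2) lets us invert the Laplace transform before estimating the error.

\begin{thm}\label{thm:R}
Let $k_1,k_2$ satisfy {\rm(A1)--(A2)} on $(0,L)$. If $\CalR_1=\CalR_2$, then $k_1=k_2$ almost everywhere.
\end{thm}

A non-scattering layer at the bottom does not change $\CalR$. Slabs of different thickness are therefore covered by extending the kernels by zero.

\subsection{Transmission data}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
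By~\eqref{eq:sol}, $\CalT\One_B=e^{-L/\mu}\One_B+O(|B|)$ uniformly, for any measurable $B\subset\Sph_+$. Shrinking $B$ to a point gives $L$.

Let $u$ be the solution with input $f_{\lambda,m}$. For $\lambda>1/p$ this input vanishes on $I_{\lambda+p}$. On that band, \eqref{eq:beam} gives
\[
\mu e^{L/\mu}\CalT f_{\lambda,m}(\theta)=\int_0^Le^{sz}Ku(z,\theta)\dd z
=\int_0^L\!\!\int_{I_\lambda}e^{(s-s')z}k(z,\theta\cdot\theta')f_0(\theta')\dd\theta'\dd z+O(\epsilon_\lambda).
\]
Here $s-s'\to p$ and $\theta\cdot\theta'\to\cos(\varphi-\varphi')$ uniformly as $\lambda\to\infty$. If $k(z,\cdot)$ is continuous, the average of $k(z,\theta\cdot\theta')\cos m\varphi\cos m\varphi'$ over $I_{\lambda+p}\times I_\lambda$ therefore tends to $c_m(z)/a_m$.

The same holds for bounded measurable $k(z,\cdot)$, by approximation in $L^3(-1,1)$. Indeed, for small $\mu,\mu'$ and uniformly distributed azimuths, $\theta\cdot\theta'$ has an arcsine density on an interval of length at least $1$, and these densities are bounded in $L^{3/2}$. Dominated convergence in $z$ proves~\eqref{eq:formula}. By uniqueness of the Laplace transform, every $c_m$ is determined.
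\end{proof}

\subsection{Reflection data}
Let $VF(z)=\int_0^zF(y)\dd y$ and $[F]_\lambda=\operatorname{ess\,sup}e^{-\lambda z}|F|$. Suppose that $h(z,\zeta)=\sum_jh^{(j)}(z)\zeta^j$ is bounded for $z>0$, $|\zeta|\le\sigma$, and holomorphic in $\zeta$. Define the Borel-type transform
\[
\CalB h=\sum_{j\ge0}(-V)^jh^{(j)}.
\]
Cauchy's estimates give
\begin{equation}\label{eq:B1}
|\CalB h(z)|\le e^{z/\sigma}\sup|h|,\qquad
\int_0^\infty e^{-pz}\CalB h\dd z=\int_0^\infty e^{-pz}h(z,-1/p)\dd z\quad(p>1/\sigma).
\end{equation}
We also have $[VF]_\lambda\le\lambda^{-1}[F]_\lambda$, and $\CalB(\psi h)=\psi(-V)\CalB h$ for a holomorphic function $\psi$ of $\zeta$ alone. Hence, if $2/\lambda\le\sigma$,
\begin{equation}\label{eq:B2}
[\CalB h]_\lambda\le2\sup_{|\zeta|\le2/\lambda}[h(\cdot,\zeta)]_\lambda,\qquad
[\CalB(\psi h)]_\lambda\le2\,[\CalB h]_\lambda\sup_{|\zeta|\le2/\lambda}|\psi|.
\end{equation}
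The next proposition is where the exponent in (A2) is needed.

\begin{prop}\label{prop:borel}
Let $0<b\le1$ and $a=b^2/36$. Let $h_n(z,\zeta)$, $n\ge0$, be holomorphic in $|\zeta|\le\frac12$, with
\[
|h_n|\le Ce^{-b\sqrt n+2n|\zeta|},\qquad\text{and}\qquad |h_n|\le Ce^{-b\sqrt n}\ \text{ for real }\zeta.
\]
Suppose that $\sum_n\int_0^\infty e^{-pz}h_n(z,-1/p)\dd z=0$ for all large $p$. Then, for $\lambda\ge4$ and $N\le(b\lambda/8)^2$,
\[
\Big[\sum_{n\le N}\CalB h_n\Big]_\lambda\le C'\big(e^{-b\sqrt N/4}+e^{-a\lambda/4}\big),
\]
where $C'$ depends only on $b$ and $C$.
\end{prop}

\begin{proof}
Use~\eqref{eq:B1} first with $\sigma=\sqrt{a/n}$ (or $\sigma=\frac12$ if $n=0$), and then with $\sigma=2/p$. For $p\ge4$ this gives
\begin{align}
|\CalB h_n(z)|&\le Ce^{-b\sqrt n/2},&&0<z<a,\label{eq:B3}\\
|\CalB h_n(z)|&\le Ce^{-b\sqrt n/2+pz/2},&&z>0,\quad n\le(bp/8)^2.\label{eq:B4}
\end{align}
Thus $Z=\sum_n\CalB h_n$ converges uniformly on $(0,a)$. We claim that for every $n$,
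\[
\Big|\int_0^ae^{-pz}\CalB h_n\dd z-\int_0^\infty e^{-pz}h_n(z,-1/p)\dd z\Big|\le Ce^{-b\sqrt n/4}e^{-pa/2}.
\]
For $n\le(bp/8)^2$ this follows from the identity in~\eqref{eq:B1} and from~\eqref{eq:B4}. For larger $n$, each integral is $O(e^{-b\sqrt n/2})$, and $b\sqrt n/4\ge b^2p/32\ge pa/2$.

Summing over $n$, we find that the entire function $p\mapsto\int_0^{a/2}e^{p(a/2-z)}Z(z)\dd z$ is bounded on the positive real axis. It has exponential type, is bounded for $\operatorname{Re}p\le0$, and tends to zero as $p\to-\infty$. By the Phragm\'en--Lindel\"of and Liouville theorems it vanishes. So $Z=0$ on $(0,a/2)$.

On this interval the sum over $n\le N$ equals minus the sum over $n>N$, which is $O(e^{-b\sqrt N/4})$ by~\eqref{eq:B3}. For $z\ge a/2$ use~\eqref{eq:B4} with $p=\lambda$.
\end{proof}

We need one fact about complex directions. Let $\CalE_\sigma=\{\cos\Theta:|\operatorname{Im}\Theta|\le\sigma\}$, which is the ellipse $|t-1|+|t+1|\le2\cosh\sigma$. For real $\theta'$, the function $T_n(\theta(\zeta,\varphi)\cdot\theta')$ is a trigonometric polynomial of degree at most $n$ in each of $\arcsin\zeta$ and $\varphi$. It is bounded by $1$ when these angles are real. By the maximum principle, for $|\zeta|\le\frac12$,
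\begin{equation}\label{eq:ell}
|T_n(\theta(\zeta,\varphi)\cdot\theta')|\le e^{n(2|\zeta|+|\operatorname{Im}\varphi|)},\qquad
\theta(\zeta,\varphi)\cdot\theta'\in\CalE_{2|\zeta|+|\operatorname{Im}\varphi|}.
\end{equation}
The inclusion follows from the inequality by letting $n\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:R}]
Put $\kappa=k_1-k_2$, and let $z_0$ be the largest number such that $\kappa=0$ a.e.\ on $(0,z_0)$. Suppose that $z_0<L$. All constants below are independent of the large parameter $\lambda$.

\smallskip\noindent\emph{Step 1: comparison of two solutions.}
Let $\theta_0=\theta(1/\lambda,0)$, and let $u=e^{-\lambda z}\delta_{\theta_0}+r$ be the solution of Proposition~\ref{prop:beam} for $k_2$. Let $u+w$ be the solution for $k_1$ with the same input. Both are even in $\varphi$. Since $\CalR_1=\CalR_2$,
\begin{equation}\label{eq:w}
\mu\partial_zw+w=Q:=K_1w+(K_1-K_2)u,\qquad w(0)=0\ \text{on }\Sph,\qquad w(L)=0\ \text{on }\Sph_-.
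\end{equation}
Thus $w=G_{-\tau}Q$ for every $\tau\ge0$. Taking $\tau=0$, and then $\tau$ large, Proposition~\ref{prop:green} gives
\begin{equation}\label{eq:w2}
\norm w_\infty\le C\norm{(K_1-K_2)u}_\infty,\qquad
\norm{w(z)}_1\le2\epsilon_\tau e^{\tau z}[(K_1-K_2)u]_\tau.
\end{equation}
The last bracket is $O(e^{-\tau z_0})$. Letting $\tau\to\infty$ shows that $w=0$ for $z\le z_0$.

Write $r=\sum_mr_m(z,\mu)\cos m\varphi$. Only the terms with $n\ge m$ in the expansion of $k_2$ contribute to the $m$th azimuthal coefficient of $K_2u$, and $G_\lambda$ acts on each coefficient separately. Hence
\begin{equation}\label{eq:rm}
\norm{u(z)}_1\le2e^{-\lambda z},\qquad \norm{r_m(z)}_1\le C\epsilon_\lambda e^{-\lambda z}e^{-b\sqrt m/2}.
\end{equation}
Now discard $(0,z_0)$, move $z_0$ to the origin, and multiply $u$ and $w$ by $e^{\lambda z_0}$. The splitting $u=e^{-\lambda z}\delta_{\theta_0}+r$ and~\eqref{eq:w}--\eqref{eq:rm} remain valid, and nothing else about $u,w$ will be used. It suffices to show that $\kappa$ vanishes near $z=0$. We extend all functions by zero below the slab.

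\smallskip\noindent\emph{Step 2: inversion at a fixed azimuth.}
Expanding $k_1$ and $\kappa$ in Chebyshev polynomials splits $Q$ into $\sum_nQ_n$, where $Q_n$ is a polynomial of degree at most $n$ in $\theta$. The boundary conditions in~\eqref{eq:w} give
\[
\int_0^\infty e^{-pz}Q\big(z,\theta(-1/p,\varphi)\big)\dd z=0,\qquad p>1.
\]
By (A2) and~\eqref{eq:ell}--\eqref{eq:rm}, Proposition~\ref{prop:borel} applies to $h_n=Q_n(z,\theta(\zeta,\varphi))$, uniformly for real $\varphi$. Take $N=\lfloor\alpha^2\lambda^2\rfloor$, where $\alpha\in(0,b/36]$ will be fixed below, and write
\[
Q^N(z,\theta(\zeta,\varphi)):=\sum_{n\le N}Q_n(z,\theta(\zeta,\varphi))=\sum_{m\le N}H_m(z,\zeta)\cos m\varphi.
\]
Taking Fourier coefficients in $\varphi$, we obtain
\begin{equation}\label{eq:Hm}
[\CalB H_m]_\lambda\le Ce^{-b\alpha\lambda/4}.
\end{equation}

\smallskip\noindent\emph{Step 3: passing to a fixed scattering angle.}
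Let $t\in\CalE_{4/\lambda}$ and $|\zeta|\le2/\lambda$. The equation $\theta(\zeta,\varphi)\cdot\theta_0=t$ means that
\[
\cos\varphi=x(\zeta):=\frac{t-\zeta/\lambda}{\sqrt{1-\zeta^2}\sqrt{1-\lambda^{-2}}}=t+O(\lambda^{-2}).
\]
By the focal description of the ellipses, $x(\zeta)\in\CalE_{A/\lambda}$ for an absolute constant $A\ge4$. So there is a solution $\varphi$ with $|\operatorname{Im}\varphi|\le A/\lambda$. Fix $\alpha=b/(16A)$. The value of $Q^N$ at the direction $\theta=\theta(\zeta,\varphi)$ is
\[
H(z,\zeta)=\sum_{m\le N}H_m(z,\zeta)T_m(x(\zeta)),
\]
which is holomorphic in $\zeta$. By~\eqref{eq:B2} and~\eqref{eq:Hm},
\begin{equation}\label{eq:BH}
[\CalB H]_\lambda\le C(N+1)e^{AN/\lambda}e^{-b\alpha\lambda/4}\le Ce^{-b\alpha\lambda/8}.
\end{equation}

\smallskip\noindent\emph{Step 4: absorbing the multiple scattering.}
Let $\kappa^N$ and $k_1^N$ be the Chebyshev partial sums of degree $N$, and put
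\[
D=\sup_{t\in\CalE_{4/\lambda}}[\kappa^N(\cdot,t)]_{2\lambda}<\infty.
\]
With $\theta$ as in Step 3, we have $H=e^{-\lambda z}\kappa^N(z,t)+H'$, where
\[
H'=\int\kappa^N(z,\theta\cdot\theta')r(z,\theta')\dd\theta'+\int k_1^N(z,\theta\cdot\theta')w(z,\theta')\dd\theta'.
\]
The first integral equals
\[
\int\kappa^N\big(z,\theta(\zeta,0)\cdot\theta'\big)\sum_{m\le N}r_m(z,\mu')\cos m(\varphi'+\varphi)\dd\theta'.
\]
This holds for real $\varphi$ by rotation, and for complex $\varphi$ by analyticity. The argument of $\kappa^N$ now lies in $\CalE_{4/\lambda}$, by~\eqref{eq:ell}. Moreover $Am/\lambda\le b\sqrt m/16$ for $m\le N$. By~\eqref{eq:rm}, the integral is at most $C\epsilon_\lambda De^{\lambda z}$.

In the second integral $|k_1^N|\le C$, by (A2) and~\eqref{eq:ell}. On $[-1,1]$ we have $|\kappa-\kappa^N|\le Ce^{-b\alpha\lambda/2}$. So~\eqref{eq:w2} with $\tau=\lambda$ gives
\[
\norm{w(z)}_1\le C\epsilon_\lambda e^{\lambda z}\big(D+e^{-b\alpha\lambda/2}\big).
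\]
The transform $\CalB$ fixes $e^{-\lambda z}\kappa^N(z,t)$, which does not depend on $\zeta$. Combining these bounds with~\eqref{eq:B2} and~\eqref{eq:BH}, and taking the supremum over $t$, we get
\[
D\le C\epsilon_\lambda D+Ce^{-b\alpha\lambda/8}.
\]
For large $\lambda$ the first term can be absorbed. Hence $|\kappa(z,t)|\le Ce^{2\lambda z-b\alpha\lambda/8}$ for $t\in[-1,1]$. Letting $\lambda\to\infty$ shows that $\kappa=0$ for $z<b\alpha/16$, which contradicts the choice of $z_0$.
\end{proof}

\section{Non-uniqueness for reflection data}\label{sec:non}

\subsection{Strategy and result}
The following theorem shows that (A2) is sharp up to a logarithm in the exponent.

\begin{thm}\label{thm:non}
For every $L>0$ there are two different kernels $k_1,k_2\in C^\infty([0,L]\times[-1,1])$ that satisfy {\rm(A1)}, vanish near $z=0$ and $z=L$, and have $\CalR_1=\CalR_2$. Their Chebyshev coefficients satisfy
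\begin{equation}\label{eq:decay}
|c_{i,j}(z)|\le C\exp\Big(-\frac{c\sqrt j}{\log^4(j+2)}\Big),\qquad i=1,2,\quad j\ge0,
\end{equation}
for some $C,c>0$. In particular, both kernels have every angular Gevrey order $\gamma>2$.
\end{thm}

We start with two different media whose reflections are close, and repeatedly cover them with thin layers that reduce the discrepancy. The discrepancy depends on three angular variables, while a kernel at a given depth depends on only one. The missing freedom comes from triple scattering. In a layer that oscillates rapidly in $z$, the main contribution comes from particles that travel almost horizontally between collisions, and such paths are not invariant under all rotations.

All media in this section satisfy $0\le k\le\frac14$, so that $\norm{(1-KG)^{-1}}\le2$. Let $\theta^*=\theta(-\mu,\varphi)$ and $u^*(z,\theta)=u(z,\theta^*)$. For $\theta,\theta'\in\Sph_+$ define the \emph{reflection kernel}
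\begin{equation}\label{eq:rho}
\rho(\theta,\theta')=\int_0^Le^{-z/\mu}F_{\theta'}(z,\theta^*)\dd z,\qquad
F_{\theta'}=(1-KG)^{-1}\big(e^{-z/\mu'}k(z,\theta\cdot\theta')\big).
\end{equation}
Then $\CalR f(\theta^*)=\mu^{-1}\int\rho(\theta,\theta')f(\theta')\dd\theta'$, with $|F_{\theta'}|\le2\norm k_\infty$ and $|\rho|\le\mu/2$. We write $\rho[f,g]=\iint g(\theta)\rho(\theta,\theta')f(\theta')\dd\theta\dd\theta'$. All pairings below are bilinear.

The operator $K$ is symmetric and commutes with $*$, and the transpose of $G$ is $F\mapsto(GF^*)^*$. It follows that $\rho$ is symmetric. It depends on the azimuths only through $\cos(\varphi-\varphi')$, and it is continuous as a function of $k\in L^\infty$. A non-scattering layer of thickness $h$ placed on top multiplies $\rho$ by $e^{-h/\mu-h/\mu'}$.

The parameters of the $n$th stage are
\[
\delta_n=\exp(-e^{\sqrt n}),\qquad h_n=n^{-2},\qquad N_n=\lceil n^4e^{2\sqrt n}\rceil,\qquad \eta_n=(\delta_{n+1}/\delta_n)^4.
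\]

\begin{prop}\label{prop:step}
There are constants $n_0$ and $C_j$, $j\ge0$, such that the following holds for $n\ge n_0$. Let $0\le k_1,k_2\le\frac14$ be kernels on a slab of thickness at most $\frac12$. Suppose that they are polynomials of degree at most $N_n$ in $t$, and that $\norm{\rho_1-\rho_2}_\infty\le\delta_n$. Then there are smooth kernels $q_1,q_2\ge0$, compactly supported in $0<z<2h_n$, such that
\begin{itemize}
\item[(i)] $q_i$ is a polynomial of degree at most $N_{n+1}$ in $t$, and $\norm{\partial_z^jq_i}_\infty\le C_j\delta_n^{1/9}$ for all $j$;
\item[(ii)] the two media obtained by placing $q_i$ on top of $k_i$ have reflection kernels that differ by at most $\delta_{n+1}$.
\end{itemize}
\end{prop}

In the proof we drop the index from $\delta_n,h_n,\eta_n$ and put $N=N_{n+1}$. The notations $X\lesssim Y$ and $X=\widetilde O(Y)$ mean $|X|\le CN^CY$ with an absolute constant $C$. Since $\log(1/\eta)\sim2e^{\sqrt n}/\sqrt n$, for every fixed $\gamma>0$ we have
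\begin{equation}\label{eq:scales}
h^{-1}\le N,\qquad N\eta^\gamma\to0,\qquad \delta^\gamma/\eta\to0\qquad(n\to\infty).
\end{equation}
Also, $\exp(-c\eta^{-1/4})$ is smaller than any power of $\delta$, and
\begin{equation}\label{eq:degree}
h(N-N_n)\ge n\log^2(1/\delta).
\end{equation}

\subsection{The effect of a cover}
Place $k_i$ in $z>2h$, and call $0<z<2h$ the cover. Fix $f,g$ in the unit ball of $L^1(\Sph_+)$. With no scattering in the cover, let $u_i$ and $v_i^*$ be the solutions with inputs $f$ and $g$. The Green operator of this medium is
\[
\CalG_i=G(1-K_iG)^{-1}=G+\CalH_i,\qquad \norm{\CalG_i}_{L^\infty\to L^\infty}\le2.
\]
The transpose of $\CalH_i$ is $F\mapsto(\CalH_iF^*)^*$.

Now insert a kernel $q$ supported in $h<z<h+\eta$, and use the same letter for its scattering operator. The new solution $u$ satisfies $u=u_i+\CalG_iqu$. Hence the new reflection kernel, tested against $f$ and $g$, is
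\begin{equation}\label{eq:Phi}
\rho_i[e^{-2h/\mu}f,e^{-2h/\mu}g]+\Phi_i(q),\qquad \Phi_i(q)=\sum_{j\ge0}\langle v_i,(q\CalG_i)^jqu_i\rangle.
\end{equation}
Here $\langle\cdot,\cdot\rangle$ integrates over $z$ and $\theta$. We write $\langle\cdot,\cdot\rangle_\Sph$ for the pairing in $\theta$ only.

Inside the cover, for $\theta\in\Sph_+$, we have $u_i(z,\theta)=e^{-z/\mu}f(\theta)$ and
\begin{equation}\label{eq:up}
u_i(z,\theta^*)=\frac{e^{-(2h-z)/\mu}}{\mu}\int\rho_i(\theta,\theta')e^{-2h/\mu'}f(\theta')\dd\theta'.
\end{equation}
If $F$ is supported in the cover, then there $\CalH_iF$ vanishes on $\Sph_+$. On $\Sph_-$ it is given by~\eqref{eq:up}, with $GF(2h,\theta')$ in place of $e^{-2h/\mu'}f(\theta')$. On the support of $q$, the factor in front of the integral is at most $2/h$. So $u_i$, $v_i$ and $\CalG_i$ change there by $O(\delta/h)$ when $i$ changes, and
\begin{equation}\label{eq:Phidiff}
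|\Phi_1(q)-\Phi_2(q)|\lesssim\delta\norm q_\infty.
\end{equation}

We first find a scattering law, concentrated at $z=h$ and not rotation invariant, that would cancel the discrepancy. Identify a polynomial $A(t)$ with the kernel $A(\theta\cdot\theta')$, and define the equatorial product
\[
(A\circ B)(\theta,\theta')=\frac1{2\pi}\int_0^{2\pi}A(\theta,\theta(0,\psi))\,B(\theta(0,\psi),\theta')\dd\psi.
\]
For three polynomials $A,B,C$, let $M_B=A\circ B\circ C+C\circ B\circ A$. Define $M_A$ and $M_C$ in the same way, with $A$ or $C$ in the middle, and put
\[
W(A,B,C)=M_A+3M_B+4M_C.
\]
We call a triple of real polynomials \emph{admissible} if all three have the same parity, degree at most $N$, and supremum $\lesssim1$ on $[-1,1]$.

\begin{prop}\label{prop:target}
There are $J\lesssim1$ admissible triples and real numbers $|\gamma_j|\lesssim\delta$, independent of $f$ and $g$, such that $E=\sum_{j=1}^J\gamma_jW(A_j,B_j,C_j)$ satisfies
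\[
\langle v_1(h),Eu_1(h)\rangle_\Sph=-(\rho_1-\rho_2)[e^{-2h/\mu}f,e^{-2h/\mu}g]+O(\delta^2).
\]
\end{prop}

\begin{proof}
Let $\Delta$ and $R$ be the integral operators on $\Sph_+$ with kernels
\[
\Delta=e^{-h/\mu}(\rho_1-\rho_2)e^{-h/\mu'},\qquad R=\mu^{-1}e^{-h/\mu}\rho_1e^{-h/\mu'}.
\]
These kernels are bounded by $\delta$ and $\frac12$. Hence
\[
E_0=-(1+R^{\mathsf T})^{-1}\Delta(1+R)^{-1}
\]
has a symmetric kernel bounded by $4\delta$. Extend it to $\Sph\times\Sph$, evenly in $\mu$ and in $\mu'$. By~\eqref{eq:up}, $u_1(h)+u_1^*(h)=(1+R)e^{-h/\mu}f$ on $\Sph_+$, and the same formula holds for $v_1$ and $g$. So $E_0$ satisfies the required identity with no error.

Next we approximate $E_0$ by a polynomial. The identity $E_0=-\Delta(1+R)^{-1}-R^{\mathsf T}E_0$ and formula~\eqref{eq:rho} show that $E_0(\cdot,\theta')$ is a superposition, of total mass at most $C/h$, of functions
\[
\phi_y(\mu)F(\theta^*)+\phi_y(-\mu)F(\theta),\qquad \phi_y(\mu)=e^{-y/\mu}\One_{\mu>0},\quad y\ge h.
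\]
Here $F$ is a polynomial of degree at most $N_n$ with $|F|\le1$ on $\Sph$. Cauchy's estimates give $|\phi_y^{(j)}|\le(C/h)^j(j!)^2$. Jackson's theorem~\cite{Che} states that, for $1\le j\le\ell/2$, a function $\phi\in C^j[-1,1]$ is within $(C/\ell)^j\norm{\phi^{(j)}}_\infty$ of a polynomial of degree $\ell$. Take $\ell=N-N_n$, and let $j$ be a small multiple of $\sqrt{h\ell}$. By~\eqref{eq:degree}, the error is at most $Ce^{-c\sqrt{h\ell}}\le C\delta^{c\sqrt n}$.

Let $\Pi$ be the orthogonal projection onto spherical harmonics of degree at most $N$. Its kernel is bounded by $(N+1)^2$, so the kernel of $(1-\Pi)E_0$ is $\widetilde O(\delta^{c\sqrt n})$. By symmetry the same is true of $E_0(1-\Pi)$. Thus $E=\Pi E_0\Pi$ satisfies $\norm{E-E_0}_\infty\le\delta^2$ for large $n$.

It remains to put $E$ in the stated form. Let $y_l^m(\mu)e^{\pm im\varphi}$, $0\le m\le l$, be the orthonormal spherical harmonics, with $y_l^m$ real. The symmetries of $E_0$ give
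\[
E=\sum_{m\le l,l'\le N}e_{ll'm}\,y_l^m(\mu)y_{l'}^m(\mu')\cos m(\varphi-\varphi'),\qquad e_{ll'm}=e_{l'lm}=O(\delta).
\]
Since $E$ is even in $\mu$ and $\mu'$, only indices with $l\equiv l'\equiv m\pmod2$ occur. For such indices take the admissible triple
\[
A=(2l+1)P_l,\qquad B=T_m,\qquad C=(2l'+1)P_{l'},
\]
where $P_l$ is the Legendre polynomial. The addition theorem gives
\[
A\circ B\circ C=y_l^m(0)\,y_{l'}^m(0)\;y_l^m(\mu)y_{l'}^m(\mu')\cos m(\varphi-\varphi').
\]
The factors in front are not too small, because for even $l-m$
\[
y_l^m(0)^2=(2l+1)\frac{(l+m-1)!!\,(l-m-1)!!}{(l+m)!!\,(l-m)!!}\ge\frac1{l+1}.
\]
So $E$ is a combination of the kernels $M_B$ with coefficients $\widetilde O(\delta)$. Finally, $M_B$ is a fixed linear combination of $W(A,B,C)$, $W(B,C,A)$ and $W(C,A,B)$, since the circulant matrix with first row $(1,3,4)$ has determinant $56$.
\end{proof}

\subsection{Oscillating layers}
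We now produce equatorial products from rotation invariant kernels. Fix a nonnegative $\chi\in C_c^\infty(0,1)$ with $|\chi^{(j)}|\le C^{j+1}(j!)^2$ and $\int\chi^3=1$. Put $\chi_\eta(z)=\chi((z-h)/\eta)$. A \emph{free wave} is a solution of $\mu\partial_zU+U=0$ in the cover with $\sup_z\norm{U(z)}_1\lesssim1$.

\begin{prop}\label{prop:osc}
Let $U,\widetilde U$ be free waves and $1\le j\le3$. Let $X_i=\chi_\eta(z)e^{\mathrm i\xi_iz}A_i$, where $\xi_i\in\mathbb R$ and the $A_i$ are polynomials with $\norm{A_i}_\infty\lesssim1$. Put
\[
\mathcal I=\langle\widetilde U^*,X_1GX_2\cdots GX_jU\rangle.
\]

\noindent{\rm(a)} If $|\xi_1+\dots+\xi_j|\ge\eta^{-2}$, then $|\mathcal I|\lesssim\exp(-c\eta^{-1/2})$.

\noindent{\rm(b)} If $j=3$, $\xi_1+\xi_2+\xi_3=0$, $\eta^{-2}\le|\xi_i|\lesssim\eta^{-2}$, and the triple $A_1,A_2,A_3$ is admissible, then
\[
\mathcal I=\frac{\pi^2\eta}{4|\xi_1\xi_3|}\Big(\big\langle\widetilde U^*(h),(A_1\circ A_2\circ A_3)U(h)\big\rangle_\Sph+\widetilde O(\eta^{1/2})\Big).
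\]
\end{prop}

\begin{proof}
A free wave extends holomorphically to $0<\operatorname{Re}z<2h$, with $|U(z,\theta)|=|U(\operatorname{Re}z,\theta)|$. Consider
\[
F_1=\chi_\eta\widetilde U^*,\qquad F_2=\chi_\eta,\qquad F_3=\chi_\eta U.
\]
Since $\eta\le h/2$, their $z$-derivatives of order $l$ are $\lesssim(C/\eta)^l(l!)^2$ in $L^1(\Sph)$, uniformly in $l$. Writing $F_i=\int e^{\mathrm i\omega z}\widehat F_i(\omega)\dd\omega$ and optimizing in $l$, we obtain
\begin{equation}\label{eq:FT}
\norm{\widehat F_i(\omega)}_1\lesssim\eta\,e^{-c\sqrt{\eta|\omega|}}.
\end{equation}
On functions supported in the slab, $G$ is the Fourier multiplier $\mathsf g(\omega)=(1+\mathrm i\omega\mu)^{-1}$, and $|\mathsf g|\le1$. For $j=3$ this gives
\begin{equation}\label{eq:I}
\mathcal I=2\pi\iint\big\langle\widehat F_1(\omega_1),\,A_1\mathsf g(-\xi_1-\omega_1)A_2\mathsf g(\xi_3+\omega_3)A_3\widehat F_3(\omega_3)\big\rangle_\Sph\,\widehat F_2(\omega_2)\dd\omega_1\dd\omega_3,
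\end{equation}
where $\sum_i(\omega_i+\xi_i)=0$. In case (a), some $|\omega_i|$ is at least $\eta^{-2}/3$, and~\eqref{eq:FT} gives the claim. For $j=2$ the argument is the same with $F_2$ omitted. For $j=1$, the bound~\eqref{eq:FT} holds for $\chi_\eta\langle\widetilde U^*,A_1U\rangle_\Sph$ and gives the claim directly.

For (b), the kernel of $A_1\mathsf g(\omega)A_2\mathsf g(\omega')A_3$ at $(\theta,\theta')$ is
\[
\frac14\int_{-1}^1\!\int_{-1}^1\frac{P(\mu_1,\mu_2)\dd\mu_1\dd\mu_2}{(1+\mathrm i\omega\mu_1)(1+\mathrm i\omega'\mu_2)}.
\]
Here $P$ is the average of $A_1(\theta\cdot\theta_1)A_2(\theta_1\cdot\theta_2)A_3(\theta_2\cdot\theta')$ over the azimuths of $\theta_1$ and $\theta_2$. It is a polynomial of degree at most $2N$ in each variable, and $P(0,0)=(A_1\circ A_2\circ A_3)(\theta,\theta')$.

Because the $A_i$ have the same parity, the substitutions $\theta_1\to-\theta_1$ and $\theta_2\to-\theta_2$ show that $P$ is even in each variable. We may therefore replace the denominator by $(1+\omega^2\mu_1^2)(1+\omega'^2\mu_2^2)$. Markov's inequality for polynomials gives $|P-P(0,0)|\lesssim\mu_1^2+\mu_2^2$. For $|\omega|,|\omega'|\ge\eta^{-2}/2$, the kernel thus equals
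\[
\frac{\pi^2}{4|\omega\omega'|}\big(A_1\circ A_2\circ A_3+\widetilde O(\eta^2)\big).
\]
In~\eqref{eq:I}, the region where $\max(|\omega_1|,|\omega_3|)>\eta^{-3/2}$ contributes $\widetilde O(\exp(-c\eta^{-1/4}))$. In the remaining region $|\xi_i+\omega_i|=|\xi_i|(1+O(\eta^{1/2}))$ for $i=1,3$. The integral of $\prod_i\norm{\widehat F_i}_1$ is $\widetilde O(\eta)$. Undoing the Fourier transform in the leading term, we obtain
\[
\mathcal I=\frac{\pi^2}{4|\xi_1\xi_3|}\Big(\int\chi_\eta^3\,\big\langle\widetilde U^*(z),(A_1\circ A_2\circ A_3)U(z)\big\rangle_\Sph\dd z+\widetilde O(\eta^{3/2})\Big).
\]
On the support of $\chi_\eta$, the waves differ from their values at $h$ by $\widetilde O(\eta)$ in $L^1(\Sph)$. This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Take the triples and coefficients of Proposition~\ref{prop:target}. We choose frequencies by a convexity device of Behrend's type~\cite{Be}:
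\[
\nu_j=1000J^3+10Jj^2+j,\qquad \xi_j=\eta^{-2}\nu_j,\qquad 1\le j\le J.
\]
Suppose that $\nu_j$ is the sum of two elements of $\{0,\pm3\nu_i,\pm4\nu_i:1\le i\le J\}$. All the ratios $\nu_i/(1000J^3)$ lie in $[1,1.011]$, so the relation must have the form $\nu_j+3\nu_i=4\nu_l$. Reducing modulo $10J$ gives $j+3i=4l$, and then $j^2+3i^2=4l^2$. These two equations force $i=j=l$. Thus
\begin{equation}\label{eq:res}
\nu_j=4\nu_j-3\nu_j\quad\text{is the only such representation.}
\end{equation}

Let $\Gamma=2\sum_j(\norm{A_j}_\infty+\norm{B_j}_\infty+\norm{C_j}_\infty)\lesssim1$, and define
\begin{align*}
q&=\delta^{1/8}\chi_\eta(z)\Big(\Gamma+2\sum_j\big(B_j(t)\cos3\xi_jz+C_j(t)\cos4\xi_jz\big)\Big),\\
d&=2\chi_\eta(z)\sum_j\beta_jA_j(t)\cos\xi_jz,\qquad\qquad \beta_j=\frac{24\,\xi_j^2\gamma_j}{\pi^2\eta\,\delta^{1/4}}.
\end{align*}
Put $q_1=q+d$ and $q_2=q$. We have $\norm q_\infty\lesssim\delta^{1/8}$ and $|\beta_j|+\norm d_\infty\lesssim\delta^{3/4}\eta^{-5}$. For large $n$ this gives $|\beta_j|\le\delta^{1/8}$, so both $q_i$ are nonnegative. Each $z$-derivative costs a factor $\widetilde O(\eta^{-2})$, and (i) follows from~\eqref{eq:scales}.

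To prove (ii), expand $\Phi_1(q+d)-\Phi_1(q)$ into products containing at least one factor $d$. Those with two or more factors $d$ sum to $\widetilde O(\delta^{3/2}\eta^{-10})$. Those with one factor $d$ and three or more factors $q$ sum to $\widetilde O(\delta^{9/8}\eta^{-5})$. By~\eqref{eq:scales}, both sums are $O(\eta\delta)$.

The remaining products have one factor $d$ and at most two factors $q$. Expand the cosines into exponentials and write $\CalG_1=G+\CalH_1$. This gives $\widetilde O(1)$ terms. In each term, cut the product at every $\CalH_1$ and consider the piece that contains $d$. To its right stands $u_1$ or $\CalH_1F$. After transposition, to its left stands $v_1$ or $(\CalH_1\widetilde F)^*$. Here $F,\widetilde F=\widetilde O(1)$ are supported in the cover. Since $u_1$, $v_1^*$, $\CalH_1F$ and $\CalH_1\widetilde F$ are free waves, Proposition~\ref{prop:osc} applies to this piece.

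The total frequency of the piece is an integer multiple of $\eta^{-2}$. If it is not zero, the term is negligible by part (a). By~\eqref{eq:res}, it is zero only when the piece consists of $A_j,B_j,C_j$ for a single $j$, with frequencies $\pm(\xi_j,3\xi_j,-4\xi_j)$. In that case there is no factor $\CalH_1$. If the middle factor has frequency $\pm\ell\xi_j$, with $\ell\in\{1,3,4\}$, the product of the two outer frequencies has modulus $12\xi_j^2/\ell$. Summing part (b) over the two signs and the six orders gives
\begin{align*}
\Phi_1(q+d)-\Phi_1(q)&=\sum_j\frac{\pi^2\eta\,\delta^{1/4}\beta_j}{24\,\xi_j^2}\big\langle v_1(h),W(A_j,B_j,C_j)u_1(h)\big\rangle_\Sph+\widetilde O(\eta^{1/2}\delta)\\
&=\langle v_1(h),Eu_1(h)\rangle_\Sph+\widetilde O(\eta^{1/2}\delta).
\end{align*}
By~\eqref{eq:Phi}, the difference of the new reflection kernels, tested against $f$ and $g$, is
\[
(\rho_1-\rho_2)[e^{-2h/\mu}f,e^{-2h/\mu}g]+\big(\Phi_1(q+d)-\Phi_1(q)\big)+\big(\Phi_1(q)-\Phi_2(q)\big).
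\]
Proposition~\ref{prop:target} and~\eqref{eq:Phidiff} show that this is $\widetilde O(\eta^{1/2}\delta)$. For large $n$ it is at most $\eta^{1/4}\delta=\delta_{n+1}$ in modulus. Taking the supremum over $f$ and $g$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Put $L_0=\frac14\min(L,1)$. Increase $n_0$ so that $\sum_{n\ge n_0}2h_n<L_0$ and all the covers of Proposition~\ref{prop:step} are bounded by $\frac14$. On the interval $(2L_0,3L_0)$, start with the zero kernel and with a nonzero smooth bump function of $z$ that takes values in $[0,\delta_{n_0}/2]$. By~\eqref{eq:rho}, their reflection kernels differ by at most $\delta_{n_0}$.

Apply Proposition~\ref{prop:step} for $n=n_0,n_0+1,\dots$, placing each cover on top of the previous one. The covers have disjoint supports, and they accumulate at a depth greater than $L_0$. Set the kernels equal to zero in the rest of $(0,L)$.

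By (i) and Markov's inequality, the $n$th covers satisfy $|\partial_z^j\partial_t^lq_i|\le C_jN_{n+1}^{2l}\delta_n^{1/9}$. The two sequences of media therefore converge in $C^\infty$ to kernels $k_1,k_2$ with values in $[0,\frac14]$. These kernels differ on $(2L_0,3L_0)$. After stage $n$, the reflection kernels at $z=0$ differ by at most $\delta_{n+1}$. By continuity of $k\mapsto\rho$, we conclude that $\CalR_1=\CalR_2$.

Finally, the $j$th Chebyshev coefficient of the $n$th cover vanishes for $j>N_{n+1}$, and otherwise is at most $C\exp(-e^{\sqrt n}/9)$. Since $e^{\sqrt n}\ge c\sqrt{N_{n+1}}/\log^4N_{n+1}$, this proves~\eqref{eq:decay}.
\end{proof}

\section{Conclusion}
For a stratified slab under steady illumination, transmission and reflection carry different information. Transmission determines every bounded scattering kernel. Reflection determines the kernel up to angular Gevrey order $2$ and not beyond, so a uniqueness theorem for depth profiles from reflected light must restrict the phase function by more than smoothness. These results concern exact data. Formula~\eqref{eq:formula} amplifies exponentially small signals and ends with an inverse Laplace transform, and we have not derived stability estimates. Polarization and an unknown reflecting bottom are also not treated here.

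\end{document}
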